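\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Om}{\Omega}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bergman-Toeplitz operators via Young's inequality]
{Bergman-Toeplitz operators on fat Hartogs triangles via Young's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Khanh, Liu and Thuc which
determines all $1<p\le q<\infty$ and $\alpha\in\RR$ for which the
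Bergman-Toeplitz operator with symbol $K(w,w)^{-\alpha}$ is bounded from $L^p$
to $A^q$ on the domain $\{|z_1|^k<|z_2|<1\}$, $k\in\ZZ^+$. Sufficiency follows
from two applications of Young's convolution inequality, and necessity from two
explicit test functions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of a sharp $L^p$-$L^q$
estimate for Bergman-Toeplitz operators. For a bounded domain $\Om\subset\CC^n$,
write $A^q(\Om)$ for the space of holomorphic functions in $L^q(\Om)$, $P$ for
the Bergman projection and $K$ for its kernel. The operators in question are
\[
T_{K^{-\alpha}}f(z):=\int_\Om K(z,w)\,K(w,w)^{-\alpha}f(w)\,dV(w),
\qquad \alpha\in\RR .
\]
\v{C}u\v{c}kovi\'c and McNeal \cite{CM06} showed that on strongly pseudoconvex
domains a Toeplitz operator improves integrability if its symbol is a positive
power of the boundary distance. The symbols $K(w,w)^{-\alpha}$ were studied on
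weakly pseudoconvex domains by Khanh, Liu and Thuc \cite{KLT17}.

A boundary singularity limits this improvement on the fat Hartogs triangles
\[
\Om_k:=\{(z_1,z_2)\in\CC^2:|z_1|^k<|z_2|<1\},\qquad k\in\ZZ^+ .
\]
Their Bergman kernels were found by Edholm \cite{Ed16}. The range of $L^p$
boundedness of $P$ was determined in \cite{CZ16,Ch17} for $k=1$, and in
\cite{EM16} for every $k$. For $T_{K^{-\alpha}}$ the complete answer is the
following.

\begin{theorem}[Khanh--Liu--Thuc \cite{KLT19}]\label{main}
Let $k\in\ZZ^+$, $1<p\le q<\infty$ and $\alpha\in\RR$, and put
$\tau:=\frac{k+2}{2k}-\frac1{kp}$. As an operator from $L^p(\Om_k)$ to
$A^q(\Om_k)$, $T_{K^{-\alpha}}$ is
\begin{enumerate}[(i)]
\item never bounded, when $\frac1q\le\frac{k}{2k+2}$;
\item bounded exactly for $\alpha\ge\frac1p-\frac1q$, when
$\frac{k}{2k+2}<\frac1q<\tau$;
\item bounded exactly for $\alpha>\frac1p-\tau$, when $\frac1q\ge\tau$.
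\end{enumerate}
\end{theorem}

In \cite{KLT19}, sufficiency rests on an off-diagonal Schur test with three
auxiliary functions and on weighted estimates of Forelli--Rudin type. Necessity
rests on the pluricomplex Green function, the Herbort--B{\l}ocki inequality and
a sequence of piecewise power functions adapted from \cite{Ch17}. Tang and Tu
\cite{TT19} follow the same plan on other Hartogs domains. Schur's test and
Forelli--Rudin estimates also underlie the later work on rational Hartogs
triangles: Balay, Neutgens, Rosen, Wagner and Zeytuncu \cite{BNRWZ} treat other
radial symbols, and a theorem of Fu \cite{Fu26} contains the case $p=q$ of
Theorem~\ref{main}.

The proof below needs none of these tools. Apart from the expansion of the
Bergman kernel in monomials, it uses only the inequalities of H\"older and
Minkowski. The main point is a choice of radial coordinates, independent of
$p$, $q$ and $\alpha$, in which the operator is dominated by convolution with
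$e^{-\eps(|x_1|+|x_2|)}$ once the angles are integrated out. This single
estimate covers the origin and the rest of the boundary, as well as the endpoint
$\alpha=\frac1p-\frac1q$.

It is also unnecessary to separate the three cases. Let $p',q'$ be the conjugate
exponents, and set
\[
N:=2+\frac2k,\qquad \delta:=\frac1p-\frac1q\in[0,1).
\]
We prove that $T_{K^{-\alpha}}:L^p(\Om_k)\to A^q(\Om_k)$ is bounded if and only
if
\[
\text{(A)}\ \ \frac Nq-1>0,\qquad\quad
\text{(B)}\ \ \alpha\ge\delta,\qquad\quad
\text{(C)}\ \ \frac N{p'}+2\alpha-1>0 .
\]
To recover Theorem~\ref{main}, note that (C) says $\alpha>\frac1p-\tau$. In case
(i), condition (A) fails. In case (ii), (A) holds and (B) implies (C). In case
(iii), (A) holds because $\tau>\frac12>\frac1N$, and (C) implies (B).

In \S2 we show that (A) is necessary (Theorem~\ref{thmA}) and that the three
conditions are sufficient (Theorem~\ref{thmS}). In \S3 we show that (B) and (C)
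are necessary (Theorems~\ref{thmB} and~\ref{thmC}). The choice $\alpha=0$ gives
back the following result of \cite{EM16,KLT19}.

\begin{corollary}
For $1<p\le q<\infty$, the projection $P:L^p(\Om_k)\to A^q(\Om_k)$ is bounded
exactly when $p=q$ and $\frac{2k+2}{k+2}<p<\frac{2k+2}{k}$.
\end{corollary}

From now on $1<p\le q<\infty$ and $\alpha\in\RR$ are fixed,
$\psi(w):=K(w,w)^{-\alpha}$ and $T:=T_{K^{-\alpha}}$. Unless stated otherwise,
the constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on
$k,p,q,\alpha$.

\section{Sufficient conditions}

We begin with the size of the Bergman kernel. For $z\in\Om_k$ put
\[
u(z):=z_1^k/z_2,\qquad r_1:=|u(z)|,\qquad r_2:=|z_2|,\qquad
\theta_j:=\arg z_j .
\]
The corresponding coordinates of $w$ are denoted by $(s,\varphi)$. Off the null
set $\{z_1=0\}$, the map $z\mapsto(r,\theta)$ is a bijection onto
$(0,1)^2\times\TT^2$, where $\TT=\RR/2\pi\ZZ$. Since $|z_1|=(r_1r_2)^{1/k}$,
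\begin{equation}\label{vol}
dV=\tfrac1k\,r_1^{\frac2k-1}r_2^{N-1}\,dr\,d\theta .
\end{equation}

The next computation gives Edholm's formula \cite{Ed16}, grouped by residues
modulo $k$ as in \cite{EM17}. As $\Om_k$ is a Reinhardt domain meeting
$\{z_1=0\}$, the square integrable monomials $z_1^az_2^b$ with $a\ge0$,
$b\in\ZZ$ form an orthogonal basis of $A^2(\Om_k)$. Write $z_1^az_2^b$ uniquely
as $z_1^{l-1}u^mz_2^{n-1}$ with $1\le l\le k$, $m\ge0$, $n\in\ZZ$. By
\eqref{vol}, its squared norm is
\[
\frac{4\pi^2}{k}\int_0^1r_1^{2(m+\frac lk)-1}dr_1
\int_0^1r_2^{2(n+\frac lk)-1}dr_2
=\frac{\pi^2}{k\,(m+\frac lk)(n+\frac lk)}
\]
if $n\ge0$, and is infinite if $n<0$. Summing over the basis, we get
\[
K(z,w)=\frac{k}{\pi^2z_2\bar w_2}\sum_{l=1}^k(z_1\bar w_1)^{l-1}
B_{l/k}\big(u(z)\overline{u(w)}\big)\,B_{l/k}(z_2\bar w_2),
\]
where
\[
B_c(\zeta):=\sum_{n\ge0}(n+c)\zeta^n=\frac{c+(1-c)\zeta}{(1-\zeta)^2}.
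\]
We have $|z_1\bar w_1|<1$, and $|B_c(\zeta)|\le|1-\zeta|^{-2}$ for $0<c\le1$ and
$|\zeta|<1$. Hence
\begin{equation}\label{ker}
|K(z,w)|\lesssim
\frac{1}{r_2s_2\,|1-u(z)\overline{u(w)}|^{2}\,|1-z_2\bar w_2|^{2}} .
\end{equation}
When $z=w$ all $k$ terms are nonnegative, and the term $l=1$ gives the reverse
inequality, because $B_c(\zeta)\ge c(1-\zeta)^{-2}$ for $0\le\zeta<1$. Thus, for
every real $\alpha$,
\begin{equation}\label{sym}
\psi(w)\approx\big(s_2(1-s_1)(1-s_2)\big)^{2\alpha}.
\end{equation}

Part (i) of Theorem~\ref{main} can be settled at once. As in
\cite{CZ16,EM16,KLT19}, the obstruction is the monomial $1/z_2$.

\begin{theorem}\label{thmA}
If $T:L^p(\Om_k)\to A^q(\Om_k)$ is bounded, then \textup{(A)} holds.
\end{theorem}

\begin{proof}
Let $g_0$ equal $1/z_2$ on the compact set
$\{r_1\le\frac12,\ \frac14\le r_2\le\frac12\}$ and vanish elsewhere. Integration
in $\theta$ shows that $g_0$ is orthogonal to every basis monomial except
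$1/z_2$, while $\langle g_0,1/z_2\rangle>0$. So
\begin{equation}\label{g0}
Pg_0=c_0/z_2\quad\text{for some } c_0>0 .
\end{equation}
Since $g_0/\psi$ is bounded, $T(g_0/\psi)=c_0/z_2$ lies in $L^q(\Om_k)$. By
\eqref{vol}, this means $q<N$.
\end{proof}

The rest of the section is devoted to the positive result.

\begin{theorem}\label{thmS}
If \textup{(A)}, \textup{(B)} and \textup{(C)} hold, then
$T:L^p(\Om_k)\to A^q(\Om_k)$ is bounded.
\end{theorem}

We shall integrate out the angles and be left with an inequality of Hilbert type
in the radii. This reduction is a familiar one on the half-plane; see Bansah and
Sehba \cite{BS15} for the off-diagonal setting. It is also classical that
Hilbert-type inequalities \cite[Chapter IX]{HLP} become convolution inequalities
in logarithmic variables. Both steps use Young's inequality in the following
form.

\begin{lemma}[Young]\label{young}
On $\TT^2$ and on $\RR^2$,
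$\ \|h*f\|_q\le\|h\|_1^{1-\delta}\|h\|_\infty^{\delta}\|f\|_p$.
\end{lemma}

\begin{proof}
Let $\|f\|_p=1$. By H\"older's inequality and $\frac1p=\delta+\frac1q$,
\[
|h*f|\le\|h\|_1^{1/p'}\big(|h|*|f|^p\big)^{1/p}
\le\|h\|_1^{1/p'}\|h\|_\infty^{\delta}\big(|h|*|f|^p\big)^{1/q}.
\]
The last factor has $L^q$ norm $\|h\|_1^{1/q}$, and
$\frac1{p'}+\frac1q=1-\delta$.
\end{proof}

For fixed radii, the right side of \eqref{ker} is a convolution kernel on
$\TT^2$. It equals $(r_2s_2)^{-1}h_{r,s}(\theta-\varphi)$, where
\[
h_{r,s}(\theta):=|1-r_1s_1e^{i(k\theta_1-\theta_2)}|^{-2}\,
|1-r_2s_2e^{i\theta_2}|^{-2}.
\]

\begin{proposition}\label{angle}
For $r,s\in(0,1)^2$ and $f\in L^p(\TT^2)$,
\[
\|h_{r,s}*f\|_{L^q(\TT^2)}\lesssim
\big((1-r_1s_1)(1-r_2s_2)\big)^{-1-\delta}\,\|f\|_{L^p(\TT^2)} .
\]
\end{proposition}

\begin{proof}
Let $\Delta:=(1-r_1s_1)(1-r_2s_2)$. Clearly $\|h_{r,s}\|_\infty\le\Delta^{-2}$.
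For $0\le\rho<1$ we have
\[
\int_0^{2\pi}|1-\rho e^{it}|^{-2}\,dt=2\pi\sum_{n\ge0}\rho^{2n}
\le\frac{2\pi}{1-\rho},
\]
and the integral is unchanged if $e^{it}$ is replaced by $e^{i(kt-\theta_2)}$.
Integrating first in $\theta_1$ and then in $\theta_2$ gives
$\|h_{r,s}\|_1\le4\pi^2\Delta^{-1}$. Now apply Lemma~\ref{young}.
\end{proof}

For the radii, a pointwise inequality is enough.

\begin{lemma}\label{radial}
Let $\rho,\sigma\in(0,1)$, $\xi=\log\frac{\rho}{1-\rho}$ and
$\eta=\log\frac{\sigma}{1-\sigma}$. Then
\[
\rho\cdot\sigma\cdot\frac{1-\rho}{1-\rho\sigma}\cdot
\frac{1-\sigma}{1-\rho\sigma}\le e^{-|\xi-\eta|}.
\]
\end{lemma}

\begin{proof}
The numbers $a=\rho(1-\sigma)$ and $b=\sigma(1-\rho)$ are at most
$1-\rho\sigma$, and $a/b=e^{\xi-\eta}$. So the left side is at most
$ab/\max\{a,b\}^2=e^{-|\xi-\eta|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmS}]
Let $f\in L^p(\Om_k)$. By \eqref{sym} and (B),
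\begin{equation}\label{symB}
\psi(w)\lesssim s_2^{2\alpha}(1-s_1)^{2\delta}(1-s_2)^{2\delta}.
\end{equation}
For $z$ in a fixed compact subset of $\Om_k$, \eqref{ker} and \eqref{symB} bound
$|K(z,w)|\psi(w)$ by a constant multiple of $s_2^{2\alpha-1}$, which is in
$L^{p'}(\Om_k)$ by (C). Hence the integral defining $Tf$ converges absolutely
and locally uniformly, and $Tf$ is holomorphic.

To estimate its norm, use the variables $x_j=\log\frac{r_j}{1-r_j}$ and
$y_j=\log\frac{s_j}{1-s_j}$, so that $x,y$ range over $\RR^2$. Then \eqref{vol}
becomes
\[
dV=\omega(r)\,dx\,d\theta,\qquad
\omega(r):=\tfrac1k\,r_1^{2/k}r_2^{N}(1-r_1)(1-r_2).
\]
The functions
\[
F(y):=\omega(s)^{1/p}\|f(s,\cdot)\|_{L^p(\TT^2)},\qquad
G(x):=\omega(r)^{1/q}\|Tf(r,\cdot)\|_{L^q(\TT^2)}
\]
therefore satisfy $\|F\|_{L^p(\RR^2)}=\|f\|_p$ and
$\|G\|_{L^q(\RR^2)}=\|Tf\|_q$. By \eqref{ker} and \eqref{symB},
\[
|Tf(r,\theta)|\lesssim\int_{\RR^2}\frac{s_2^{2\alpha-1}}{r_2}
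(1-s_1)^{2\delta}(1-s_2)^{2\delta}\,
\big(h_{r,s}*|f(s,\cdot)|\big)(\theta)\,\omega(s)\,dy .
\]
Take the $L^q$ norm in $\theta$. Minkowski's integral inequality and
Proposition~\ref{angle} give $G(x)\lesssim\int_{\RR^2}M(x,y)F(y)\,dy$, where
\begin{align*}
M(x,y)&:=\omega(r)^{1/q}\,\omega(s)^{1/p'}\,\frac{s_2^{2\alpha-1}}{r_2}
\prod_{j=1}^2\frac{(1-s_j)^{2\delta}}{(1-r_js_j)^{1+\delta}}\\
&\le r_1^{\frac2{kq}}\;s_1^{\frac2{kp'}}\;r_2^{\frac Nq-1}\;
s_2^{\frac N{p'}+2\alpha-1}
\prod_{j=1}^2\Big(\frac{1-r_j}{1-r_js_j}\Big)^{\frac1q}
\Big(\frac{1-s_j}{1-r_js_j}\Big)^{\frac1{p'}+2\delta}.
\end{align*}
The second line only drops a power of $\frac1k$ and regroups the factors, using
$1+\delta=\frac1q+\frac1{p'}+2\delta$.

All eight bases in this product lie in $(0,1)$. All eight exponents are
positive: for $r_2$ and $s_2$, this is precisely (A) and (C). Replace every
exponent by the smallest one, say $\eps>0$, and apply Lemma~\ref{radial} to
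$(r_1,s_1)$ and to $(r_2,s_2)$. The result is
\[
M(x,y)\le e^{-\eps|x_1-y_1|-\eps|x_2-y_2|}.
\]
The function $e^{-\eps(|x_1|+|x_2|)}$ is bounded and integrable on $\RR^2$, so
Lemma~\ref{young} yields $\|G\|_{L^q(\RR^2)}\lesssim\|F\|_{L^p(\RR^2)}$. That is,
$\|Tf\|_q\lesssim\|f\|_p$.
\end{proof}

\section{Necessary conditions}

It remains to derive (B) and (C) from boundedness. We test the adjoint
$g\mapsto\psi Pg$ rather than $T$ itself, as is done for other radial symbols in
\cite{BNRWZ}. On a bounded holomorphic function the adjoint is just
multiplication by $\psi$, so no integral involving the Bergman kernel has to be
estimated.

\begin{lemma}\label{dual}
If $T:L^p(\Om_k)\to A^q(\Om_k)$ is bounded, then
$\|\psi Pg\|_{p'}\le\|T\|\,\|g\|_{q'}$ for all $g\in L^\infty(\Om_k)$.
\end{lemma}

\begin{proof}
Let $f$ be bounded with compact support in $\Om_k$. Then $\psi f\in L^2(\Om_k)$,
whatever the sign of $\alpha$, and $Tf=P(\psi f)$. As $P$ is self-adjoint,
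\[
|\langle f,\psi Pg\rangle|=|\langle Tf,g\rangle|
\le\|T\|\,\|f\|_p\|g\|_{q'} .
\]
Take the supremum over all such $f$ with $\|f\|_p\le1$.
\end{proof}

Condition (B) comes from the smooth boundary point $(0,1)$. We detect it with a
holomorphic function concentrated near $\{z_2=1\}$, as is customary for Carleson
embeddings.

\begin{theorem}\label{thmB}
If $T:L^p(\Om_k)\to A^q(\Om_k)$ is bounded, then \textup{(B)} holds.
\end{theorem}

\begin{proof}
For $0<t<\frac16$ let $g_t(z):=(1+t-z_2)^{-2}$. This function is bounded and
holomorphic on $\Om_k$, so $Pg_t=g_t$. Since $|z_1|<1$ and $|1+t-z_2|>t$ on
$\Om_k$,
\[
\|g_t\|_{q'}\le
\Big(\pi\int_{\{\zeta\in\CC:\,|\zeta|>t\}}|\zeta|^{-2q'}dV(\zeta)\Big)^{1/q'}
\approx t^{\frac2{q'}-2}=t^{-\frac2q}.
\]
The polydisc $\{|z_1|<\frac14,\ |z_2-(1-2t)|<t\}$ lies in $\Om_k$ and has volume
$\approx t^2$. On it we have $r_1<\frac12<r_2$, $\ t<1-r_2<3t$ and
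$|g_t|>(4t)^{-2}$. In particular $\psi\approx t^{2\alpha}$ there, by
\eqref{sym}. Hence
\[
\|\psi g_t\|_{p'}\gtrsim t^{2\alpha-2+\frac2{p'}}=t^{2\alpha-\frac2p}.
\]
Lemma~\ref{dual} now gives $t^{2(\alpha-\delta)}\lesssim1$. Letting $t\to0$, we
obtain $\alpha\ge\delta$.
\end{proof}

Condition (C) comes from the origin, and the function $g_0$ of \S2 detects it.

\begin{theorem}\label{thmC}
If $T:L^p(\Om_k)\to A^q(\Om_k)$ is bounded, then \textup{(C)} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{dual} and \eqref{g0}, $\psi/z_2\in L^{p'}(\Om_k)$. On
$\{r_1<\frac12,\ r_2<\frac12\}$ we have $|\psi/z_2|\approx r_2^{2\alpha-1}$ by
\eqref{sym}. So \eqref{vol} gives
\[
\int_0^{1/2}r_2^{(2\alpha-1)p'+N-1}\,dr_2<\infty .
\]
This forces $(2\alpha-1)p'+N>0$, which is (C).
\end{proof}

Theorems~\ref{thmA}, \ref{thmS}, \ref{thmB} and~\ref{thmC} together prove
Theorem~\ref{main}.

\end{document}
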